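\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}[1]{\overline{#1}}

\title{Evacuating Robots from a Disk by Appointment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two robots of maximum speed $1$ start at the centre of a unit disk and must both reach an exit hidden on its boundary. They can communicate only when they meet. Czyzowicz, Georgiou, Kranakis, Narayanan, Opatrny and Vogtenhuber (2015) proved that time $5.628$ suffices and that time $3+\frac{\pi}{6}+\sqrt3\approx5.255$ is necessary. Their upper bound, like its later improvements, rests on locating worst-case exits and computing meeting points numerically.

We give short proofs of both bounds. For the upper bound we fix the meeting times first and read off a trajectory that keeps them, so that little remains except to check its speed. The same arguments, taken a little further, improve the upper bound from $5.6234$ to $3+\frac{5\pi}{6}<5.618$ and the lower bound to $5.3$.
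\end{abstract}

\section{Introduction}

In an evacuation problem a team of robots searches for an exit, and the task ends only when the last robot has reached it. We consider two robots in a unit disk with \emph{face-to-face} communication. The robot that finds the exit has to fetch its partner, who is still searching. Good algorithms shorten this chase by interrupting the search with a detour into the disk.

Such algorithms have been analysed by fixing a detour, computing the earliest possible meeting for each exit, and maximizing the resulting cost. We reverse this order. If the exit is found at time $t$ and the deadline is $T$, the finder can afford to meet its partner at time $(t+T)/2$. All that is required is that the partner then be within distance $(T-t)/2$ of the exit. This condition is explicit, and we use it to \emph{define} the detour.

\subsection{Related work}

The problem was introduced in~\cite{CGGKMP}, with the bounds $5.199$ and $5.740$. Czyzowicz et al.~\cite{CGKNOV} improved them to $5.255$ and $5.628$. Their algorithm makes a triangular detour with a forced meeting. Its analysis uses three implicitly defined quantities, two formulas for chase lengths, and two maximizations by computer.

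Brandt et al.~\cite{BLLSW} obtained $5.625$ with a straight detour and no forced meeting, and theirs is the simplest earlier proof we know of. It first establishes a condition, $2\cos\beta+\cos\gamma=1$, on the robots' directions at a worst-case exit where both trajectories are smooth. It then uses this condition to eliminate exits arc by arc and evaluates the remaining candidates; see the account in~\cite{DS}. Disser and Schmitt~\cite{DS} reached $5.6234$ by the same method with a second detour. The bounds $5.255$ and $5.6234$ are still the ones reported in~\cite{K26}. For other domains and models see~\cite{CMNO} and the survey~\cite{CGK}.

We take the mirror-symmetric search from~\cite{CGGKMP}, and the ideas of a detour and of a forced meeting from~\cite{CGKNOV}. Our first algorithm, like that of~\cite{BLLSW}, has no forced meeting on its detour. The inscribed hexagon of Section~\ref{sec:lower} is from~\cite{CGKNOV}, and Lemma~\ref{lem:cone} is a general form of the indistinguishability argument used there.

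\subsection{Preliminaries and notation}

Algorithms are deterministic, and robots may move at any speed up to $1$. The disk has centre $O=(0,0)$. We write $c(x)=(\sin x,\cos x)$, $A=c(0)$ and $A'=c(\pi)$. The distance between $X$ and $Y$ is $\dist{XY}$. An arc of length $x$ has a chord of length $2\sin(x/2)$.

Reaching the circle takes one time unit, so \emph{we start the clock one unit after the robots start}. The \emph{cost} of an algorithm is the worst-case clock time by which both robots have reached the exit. Its \emph{evacuation time} is $1$ plus its cost.

\subsection{Outline and results of the paper}

The upper bound $5.628$ is Theorem~\ref{thm:loop}. Its entire proof is in Sections~\ref{sec:app} and~\ref{sec:loop}. No meeting equation is solved and no worst-case exit is located, and only two cosines need to be evaluated with any precision. The lower bound $3+\frac\pi6+\sqrt3$ is Theorem~\ref{thm:hex}, which uses only Lemma~\ref{lem:cone}.

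The rest of the paper is not needed for these two proofs. Theorems~\ref{thm:sweep} and~\ref{thm:53} give the bounds $3+\frac{5\pi}6$ and $5.3$, which to our knowledge are new. Our trajectories differ from the one for which~\cite{CGKNOV} states the bound $5.628$, so the appendix also verifies the bound for that trajectory, with its published parameters.

\section{Evacuation Algorithms}

\subsection{Appointments}\label{sec:app}

The robots walk together to $A$. From time $0$, robot $R_2$ follows a trajectory $r(t)$ that searches the right half of the circle, and $R_1$ follows its mirror image in the line $AA'$. By symmetry we may assume that the exit is $X=c(-y)$ with $0\le y\le\pi$, and that $R_1$ finds it, say at time $t$. Given a deadline $T$, call a time $s$ an \emph{appointment} for $X$ if
\begin{equation}\label{eq:app}
\dist{X\,r(s)}\le\min\{s-t,\;T-s\}.
\end{equation}

\paragraph{Appointment protocol.} On finding the exit, $R_1$ picks an appointment $s$, walks to $r(s)$ and waits for $R_2$. Both then walk straight to the exit.

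\medskip
By~\eqref{eq:app}, $R_1$ is at $r(s)$ in time, and both robots reach the exit by time $T$. So the cost is at most $T$ if every exit has an appointment.

Both of our trajectories begin with $r(t)=c(t)$ for $0\le t\le\chi$, where $\chi\approx2.6$, and both use the deadline $T=\chi+2$. Let $B=c(\chi)$. For $0\le\sigma\le1$, let $X_\sigma$ be the point that $R_1$ inspects at time $\chi-2+2\sigma$, and let $P_\sigma=r(\chi+\sigma)$.

\begin{lemma}\label{lem:early}
Every exit $c(-y)$ with $0\le y\le\chi$ has an appointment, provided that
\begin{equation}\label{eq:leash}
\dist{X_\sigma P_\sigma}\le2-\sigma\qquad\text{for all }0\le\sigma\le1 .
\end{equation}
\end{lemma}

\begin{proof}
If $y\le\chi-2$, take $s=\chi$. The right side of~\eqref{eq:app} is then $2$, the diameter of the disk. Otherwise the exit is some $X_\sigma$, and $s=\chi+\sigma$ gives $s-t=T-s=2-\sigma$.
\end{proof}

Put $\varepsilon=\chi-1-\pi/2$. The point $X_\sigma$ lies an arc of length $2(\sigma+\varepsilon)$ beyond the antipode of $B$. By the inscribed angle theorem,
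\begin{equation}\label{eq:chord}
\angle OBX_\sigma=\sigma+\varepsilon,\qquad \dist{BX_\sigma}=2\cos(\sigma+\varepsilon).
\end{equation}

\subsection{Evacuation algorithm $\mathcal L$}\label{sec:loop}

If $R_2$ stayed at $B$, it would be too far from $X_\sigma$ by
\[
h(\sigma)=2\cos(\sigma+\varepsilon)-(2-\sigma).
\]
We therefore move it towards $X_\sigma$ by exactly $\rho(\sigma)=\max\{h(\sigma),0\}$. This traces a small loop at $B$. Fix $\chi=2.628$ and $L=0.978$, so that $T=4.628$ and $\varepsilon=0.0572\ldots$

\medskip\noindent
\textbf{Algorithm $\mathcal L$} (with a loop). The trajectory of $R_2$ has three phases.\\
$\star$ \emph{Search:} follow the circle from $A$ to $B$, arriving at time $\chi$.\\
$\star$ \emph{Loop:} at time $\chi+\sigma$, for $0\le\sigma\le L$, be on the chord $BX_\sigma$ at distance $\rho(\sigma)$ from $B$.\\
$\star$ \emph{Final search:} follow the circle from $B$ to $A'$, arriving at time $\pi+L$.

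\begin{lemma}\label{lem:speed}
The function $\rho$ vanishes at $0$ and on $[L,1]$, so the loop starts and ends at $B$. The speed on the loop is less than $1$.
\end{lemma}

\begin{proof}
On $[0,1]$ the derivative $h'(\sigma)=1-2\sin(\sigma+\varepsilon)$ satisfies $|h'|<0.9$, and it changes from positive to negative at $\sigma+\varepsilon=\pi/6$. Hence $h<\sqrt3-2+\pi/6<0.3$, and $h$ decreases on $[L,1]$. The first claim follows from $h(0)<0$ and $h(L)=1.0207\ldots-1.022<0$.

By~\eqref{eq:chord}, the robot has polar coordinates $(\rho(\sigma),\sigma+\varepsilon)$ about $B$. Away from the two corners of $\rho$, its squared speed is therefore $\rho'^2+\rho^2<0.9^2+0.3^2<1$.
\end{proof}

\begin{theorem}\label{thm:loop}
Algorithm $\mathcal L$ has evacuation time at most $5.628$.
\end{theorem}

\begin{proof}
For $\sigma\le L$, condition~\eqref{eq:leash} holds by construction. For $L<\sigma\le1$, the point $P_\sigma$ lies on the shorter arc from $B$ to $X_\sigma$, which passes through $A'$. So $\dist{X_\sigma P_\sigma}\le\dist{X_\sigma B}\le2-\sigma$, because $\rho(\sigma)=0$. By Lemma~\ref{lem:early}, all exits with $y\le\chi$ have appointments.

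An exit $X$ with $y>\chi$ is found at time $t=y+L$. Take $s=\pi+L$, when $R_2$ is at $A'$. Then $\dist{XA'}\le\pi-y=s-t$, and
\[
s+\dist{XA'}\le\pi+L+2\cos(\chi/2)<4.1196+0.5080<T.\qedhere
\]
\end{proof}

\subsection{Evacuation algorithm $\mathcal S$}

The loop is run below full speed, and the spare time can be used for searching. In the next algorithm $R_2$ rejoins the circle beyond $B$ and sweeps it \emph{backwards}.

Let $\chi=5\pi/6$, so that $\varepsilon=\pi/3-1=0.0471\ldots$ Let $F=c(\chi+0.4)$, and let $B'$ and $F'$ be the mirror images of $B$ and $F$. The chord $BB'$ has length $1$ and midpoint $C=(0,-\sqrt3/2)$. Let $G$ be the point at distance $0.3$ from $B$ and $F$ on the radius bisecting $\angle BOF$. By the law of sines,
\[
\alpha:=\angle OBG=\arcsin\Big(\frac{\sin0.2}{0.3}\Big)-0.2=0.523\ldots
\]

\noindent
\textbf{Algorithm $\mathcal S$} (with a backward sweep). Robot $R_2$ moves at unit speed.\\
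$\star$ \emph{Search:} follow the circle from $A$ to $B$, arriving at time $\chi$.\\
$\star$ \emph{Detour:} follow the segments $BG$ and $GF$, arriving at time $\chi+0.6$.\\
$\star$ \emph{Backward sweep:} follow the circle from $F$ back to $B$, arriving at time $\chi+1$.\\
$\star$ \emph{Forced meeting:} walk to $C$ and meet $R_1$ there at time $\chi+1.5$.\\
$\star$ \emph{Joint search:} together with $R_1$, walk to $F$ and follow the circle through $A'$ to $F'$.

\begin{lemma}\label{lem:sweep}
The trajectory of Algorithm $\mathcal S$ satisfies~\eqref{eq:leash}.
\end{lemma}

\begin{proof}
Write $d(\sigma)=\dist{X_\sigma P_\sigma}$.

\emph{Case 1: $0\le\sigma\le0.3$.} Put $\theta=\sigma+\varepsilon<0.35$. The points $G$ and $X_\sigma$ lie on the same side of the line $OB$, so $\angle GBX_\sigma=|\theta-\alpha|$. Since $0<\theta<\alpha$,
\[
2\cos\theta\cos(\theta-\alpha)=\cos\alpha+\cos(2\theta-\alpha)\ge2\cos\alpha>1.72 .
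\]
The law of cosines at $B$ now gives
\[
d(\sigma)^2\le4\cos^2\theta+\sigma^2-3.44\sigma=(2-\sigma)^2+0.56\sigma-4\sin^2\theta .
\]
From $\sin\theta\ge\theta-\theta^3/6$ and $\theta^2\ge4\varepsilon\sigma$ we get $4\sin^2\theta\ge3.8\,\theta^2\ge0.7\sigma$, which proves~\eqref{eq:leash}. We also get $d(0.3)^2\le2.89+0.168-3.8\cdot0.09<1.65^2$.

\emph{Case 2: $0.6\le\sigma\le1$.} The points $X_\sigma$ and $P_\sigma$ are joined by an arc of length $\pi/3+1-\sigma$. By concavity of the sine, $d(\sigma)\le1+\frac{\sqrt3}2(1-\sigma)\le2-\sigma$. In particular $d(0.6)<1.35$.

\emph{Case 3: $0.3\le\sigma\le0.6$.} At both ends of this interval, \eqref{eq:leash} holds with $0.05$ to spare. Let $Y_\sigma$ move uniformly along the chord from $X_{0.3}$ to $X_{0.6}$. Since $P_\sigma$ also moves uniformly along a segment, $\dist{Y_\sigma P_\sigma}$ is convex in $\sigma$, and so it is at most $2-\sigma-0.05$. The acceleration of $X_\sigma$ has norm $4$. The error bound for linear interpolation therefore gives $\dist{X_\sigma Y_\sigma}\le4\cdot0.3^2/8<0.05$, and~\eqref{eq:leash} follows.
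\end{proof}

\begin{theorem}\label{thm:sweep}
Algorithm $\mathcal S$ has evacuation time at most $3+\frac{5\pi}{6}<5.618$.
\end{theorem}

\begin{proof}
We show that the cost is at most $\chi+2$. Lemmas~\ref{lem:early} and~\ref{lem:sweep} cover the exits with $y\le\chi$.

An exit $X$ found in the backward sweep has the appointment $s=\chi+1.5$. Indeed, the finder's own trajectory reaches $C$ at that time, and $\dist{XC}\le1/2$ because the arc $BA'B'$ lies in the disk with diameter $BB'$.

The remaining exits form the arc $FA'F'$, of length $2b$ with $b=\pi/6-0.4<1/8$. Since $\dist{CF}^2\le b^2+(1-\sqrt3/2)^2<0.2^2$, the joint search lasts less than $0.2+0.25<0.5$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Fix any algorithm of cost at most $T$, and run it with no exit. Let $e(X)$ be the time at which the point $X$ of the circle is first visited in this \emph{empty run}. The run with exit $X$ agrees with the empty run up to that time, so $0\le e(X)\le T$.

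\begin{lemma}\label{lem:cone}
If a robot is at $P$ at time $t$ of the empty run, then every point $X$ of the circle satisfies
\[
t+\dist{XP}\le T\qquad\text{or}\qquad e(X)\le t-\dist{XP}.
\]
\end{lemma}

\begin{proof}
Suppose that $e(X)>t-\dist{XP}$, and compare the empty run with the run with exit $X$. Consider any time $t'$ with $e(X)\le t'\le t$. In both runs, the first visitor of $X$ is then within $t'-e(X)$ of $X$. Our robot, in the empty run, is at distance at least $\dist{XP}-(t-t')>t'-e(X)$ from $X$. So at such times its path meets neither $X$ nor that visitor, in either run, and it cannot tell the runs apart by time $t$. With exit $X$ it is therefore at $P$ at time $t$, and has yet to walk to $X$.
\end{proof}

\begin{theorem}\label{thm:hex}
Every algorithm has evacuation time at least $3+\frac\pi6+\sqrt3$.
\end{theorem}

\begin{proof}
Otherwise we may take $T<t_0+2+\sqrt3$ with $0\le t_0<\pi/6$. The part of the circle visited by time $t_0$ has length less than $\pi/3$. Its six rotations by multiples of $\pi/3$ do not cover the circle, so some inscribed regular hexagon has all its vertices unvisited at time $t_0$.

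Order these vertices by first visit. Let $P$ be the fifth and put $t=e(P)$. One robot visits three of the first five by time $t$, so $t\ge t_0+2$. Lemma~\ref{lem:cone}, applied to the sixth vertex, gives $t\le T-1$. Three vertices $X$ have $\dist{XP}\ge\sqrt3$, and hence $t+\dist{XP}>T$. By the lemma, all three satisfy
\[
t_0<e(X)\le t-\sqrt3\le T-1-\sqrt3<t_0+1 .
\]
But each of the two robots visits at most one vertex during $(t_0,t_0+1)$.
\end{proof}

Applied to the whole circle, the lemma gives more. It forces both robots to stay off the circle during certain periods, and this leaves too little time for the search.

\begin{theorem}\label{thm:53}
Every algorithm has evacuation time greater than $5.3$.
\end{theorem}

\begin{proof}
Suppose that the cost is at most $T=4.3$. For $0\le v\le T$, let $U(v)$ be half the length of $\{X:e(X)>T-v\}$. Then $U$ is nondecreasing and $1$-Lipschitz, with $U(0)=0$ and $U(T)=\pi$.

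Suppose a robot is at a point $P$ of the circle at time $T-u$ of the empty run, where $0<u<2$. By Lemma~\ref{lem:cone}, every $X$ with $\dist{XP}>u$ has $e(X)<T-2u$. Hence
\begin{equation}\label{eq:U}
U(2u)\le w(u):=2\arcsin(u/2).
\end{equation}

Call a pair $(v,\gamma)$ \emph{valid} if $U(v)\ge v-\gamma$. In that case $U(z)\ge\min\{z,v\}-\gamma$ for all $z$. Let $0<p<q<\min\{v,2\}$, and suppose that
\begin{equation}\label{eq:window}
\min\{2u,v\}-w(u)>\gamma
\end{equation}
for $u=p$ and $u=q$. The left side is concave, so~\eqref{eq:window} holds throughout $[p,q]$, and~\eqref{eq:U} fails there. Thus no robot touches the circle between times $T-q$ and $T-p$. It follows that $U(p)=U(q)\ge q-\gamma$, that is, $(p,\gamma-q+p)$ is valid.

The pair $(4.3,\,1.159)$ is valid. We apply this step three times; the last two columns verify~\eqref{eq:window}.
\[
\begin{array}{cc|cc|cc}
v&\gamma&p&q&w(p)&w(q)\\\hline
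4.300&1.159&1.265&1.965&<1.370&<2.767\\
1.265&0.459&0.465&0.780&<0.470&<0.802\\
0.465&0.144&0.150&0.310&<0.151&<0.312
\end{array}
\]
The last row gives $U(0.15)\ge0.166$, whereas $U(0.15)\le0.15$.
\end{proof}

\section{Conclusion}

Choosing the meeting times before the trajectory reduces the bound $5.628$ to a speed estimate for one explicit curve and two numerical checks. With a backward sweep, and with Lemma~\ref{lem:cone} applied to the whole circle, the optimal evacuation time is confined to $[5.3,\,3+\frac{5\pi}6]$. We have not optimized either end, and the exact value remains open.

\appendix
\section{The Triangular Detour of Czyzowicz et al.}

The algorithm of~\cite{CGKNOV} has parameters $\chi=2.631865$, $\phi=0.44916$ and $\lambda=0.05762$. From $B=c(\chi)$, robot $R_2$ walks a distance $\lambda$ in direction $(-\cos\phi,\sin\phi)$. It then walks in direction $(-1,0)$ to the point $C=(0,-0.847858\ldots)$, arriving at time $3.1255\ldots$ It returns straight to $B$, completing a detour of length $L=0.982235\ldots$, and resumes the search.

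The finder intercepts its partner at the earliest possible time $m$. If $s$ is an appointment, then $m\le s$, and the exit costs $m+\dist{X\,r(m)}\le s+\dist{X\,r(s)}\le T$. It is therefore enough to find appointments for $T=4.628$. We take $s=(T+t)/2$ unless stated otherwise, and put $y_0=2\chi-T=0.63573$.

\emph{Case 1: $y\le y_0$.} Condition~\eqref{eq:app} reads $y+4\sin\frac{T+3y}4\le T$. The left side increases on $[0,y_0]$ and is below $4.6278$ at $y_0$.

\emph{Case 2: $y_0\le y\le1.25$.} Write $y=y_0+2\sigma$, so that $s=\chi+\sigma$. We need $\Phi(\sigma):=(T-s)^2-\|X-r(s)\|^2\ge0$. On each of the first two sides of the detour, with unit direction $u$,
\[
\Phi''=4\,u\cdot\frac{dX}{d\sigma}-8\,X\cdot r(s)\ge0+8\cdot0.84\cos1.25>2 .
\]
On the first side, $\Phi(0.007)=0.000107\ldots$ and $\Phi'(0.007)=-0.0028\ldots$ On the second, $\Phi(0.105)=0.00011\ldots$ and $\Phi'(0.105)=-0.0007\ldots$ By Taylor's theorem, $\Phi\ge10^{-4}-0.003^2/4>0$ on both.

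\emph{Case 3: $1.25\le y\le\chi$.} Let $s$ be the time at which both trajectories reach $C$. The distance $\dist{XC}$ decreases in $y$, and $s+\dist{XC}<4.627$ at $y=1.25$.

\emph{Case 4: $y>\chi$.} Here $t=y+L$. If $(T+t)/2\ge\pi+L$, take $s=\pi+L$; then $\dist{XA'}\le s-t\le T-s$. Otherwise~\eqref{eq:app} reads $y+L+4\sin\frac{T+3y-L}4\le T$. The argument of the sine lies in $[2.88,\pi]$, so the left side decreases in $y$. At $y=\chi$ it is below $4.62794$.

Hence this algorithm also has evacuation time at most $5.628$.

\begin{thebibliography}{9}

\bibitem{BLLSW}
S.~Brandt, F.~Laufenberg, Y.~Lv, D.~Stolz and R.~Wattenhofer.
Collaboration without communication: Evacuating two robots from a disk.
In \emph{Proc.\ CIAC}, 2017.

\bibitem{CMNO}
H.~Chuangpishit, S.~Mehrabi, L.~Narayanan and J.~Opatrny.
Evacuating equilateral triangles and squares in the face-to-face model.
arXiv:1812.10162, 2018.

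\bibitem{CGGKMP}
J.~Czyzowicz, L.~G\k{a}sieniec, T.~Gorry, E.~Kranakis, R.~Martin and D.~Paj\k{a}k.
Evacuating robots via unknown exit in a disk.
In \emph{Proc.\ DISC}, 2014.

\bibitem{CGK}
J.~Czyzowicz, K.~Georgiou and E.~Kranakis.
Group search and evacuation.
In \emph{Distributed Computing by Mobile Entities}, Springer, 2019.

\bibitem{CGKNOV}
J.~Czyzowicz, K.~Georgiou, E.~Kranakis, L.~Narayanan, J.~Opatrny and B.~Vogtenhuber.
Evacuating robots from a disk using face-to-face communication.
\emph{Discrete Math.\ Theor.\ Comput.\ Sci.} 22(4), \#4, 2020.
Extended abstract in \emph{Proc.\ CIAC}, 2015; arXiv:1501.04985.

\bibitem{DS}
Y.~Disser and S.~Schmitt.
Evacuating two robots from a disk: A second cut.
In \emph{Proc.\ SIROCCO}, 2019; arXiv:1905.10592.

\bibitem{K26}
E.~Kranakis.
Two-robot evacuation from a unit disk in the segment visibility model.
arXiv:2611.19992, 2026.

\end{thebibliography}

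\end{document}
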